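\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{RULE}{Reduction Rule}
\newtheorem*{CLAIM}{Claim}
\newcommand\cO{\mathcal{O}}
\newcommand{\CIRC}{\textsc{Circle Graph Deletion}}
\DeclareMathOperator{\cross}{cr}

\begin{document}
\title[Circle graph deletion]{A fixed parameter tractable algorithm for circle graph deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The \textsc{Circle Graph Deletion} problem asks, for an $n$-vertex graph $G$ and an integer $k$, whether removing at most $k$ vertices turns $G$ into the intersection graph of a set of chords of a circle.
We give a deterministic algorithm for it with running time $2^{2^{\cO(k^2)}}\cdot n^{\cO(1)}$, so the problem is fixed-parameter tractable.
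It follows that \textsc{Permutation Vertex Deletion} is fixed-parameter tractable too, which was an open problem.
Our main notion is the `placement' of a vertex. It converts one small solution that avoids the vertex into an approximate position of its chord, and this position constrains every other small solution.
\end{abstract}
\maketitle

\section{Introduction}

A problem whose instances carry an integer parameter $k$ is \emph{fixed-parameter tractable} (\emph{FPT}) if instances of size $n$ can be decided in time $f(k)\cdot n^{\cO(1)}$, where $f$ is computable.

Vertex deletion problems are among the main test cases for this notion. For a graph class $\Phi$, one asks whether some $k$ vertices can be removed from the input so that the rest belongs to $\Phi$. This is NP-hard for every non-trivial hereditary class~\cite{LY}, while the parameterized complexity depends on $\Phi$. The problem is FPT for planar graphs~\cite{MS}, chordal graphs~\cite{Marx10} and interval graphs~\cite{CM}, and it is W[2]-hard for perfect graphs and weakly chordal graphs~\cite{HHJKV}.

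Kim and Kwon~\cite{KK} began the study of polynomial kernels for dense target classes of bounded rank-width, with a kernel for deletion to block graphs. For the larger class of distance-hereditary graphs, a single-exponential algorithm~\cite{EGK} and a polynomial kernel~\cite{KK21} followed.

The natural next class is that of \emph{circle graphs}, the intersection graphs of chords of a circle. They include all distance-hereditary graphs, and their role in the theory of vertex-minors is that of planar graphs in the theory of minors~\cite{Bouchet94,GKMW}. They have unbounded rank-width and infinitely many minimal forbidden induced subgraphs, so the usual general arguments for tractability do not apply. To our knowledge, the parameterized complexity of the following problem was unknown.

\smallskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\CIRC\\
\textbf{Input :} A graph $G$, an integer $k$ \\
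\textbf{Parameter :} $k$ \\
\textbf{Question :} Does $G$ have a set $X$ of at most $k$ vertices for which $G-X$ is a circle graph?}}
\medskip

\begin{THM}\label{thm:main}
\CIRC\ can be solved deterministically in time $2^{2^{\cO(k^2)}}\cdot n^{\cO(1)}$.
\end{THM}

We start from the idea behind the complete degree of Kim and Kwon~\cite{KK}. For each vertex $v$ of a solution, they either learn that $v$ must be deleted, or obtain a small set $S_v$ that avoids $v$ and hits all obstructions through $v$. Outside $S_v$, the vertex $v$ is attached to the graph as it would be in a block graph, and the analysis can concentrate on the places of attachment. For circle graphs, we show that such a set $S_v$ locates the two ends of the chord of $v$ up to a small error. In a highly connected part of a chord diagram, a minimal solution can only delete vertices close to such locations. In~\cite{KK} the sets $S_v$ come from Gallai's $A$-path theorem. Having no analogue of that theorem, we run iterative compression~\cite{RSV} once for every vertex, and each run supplies the sets $S_v$ to the others. Solutions avoiding prescribed vertices were also used for interval graphs in~\cite{AMSZ}.

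We also use recursive understanding~\cite{KT,CCHPP,LRSZ}: find a highly connected part with a small boundary, and keep one optimal partial solution for each behavior at the boundary. Since a circle graph need not have small separators, we look for the cuts in the $4$-regular graph associated with a chord diagram, a standard tool in Bouchet's work~\cite{Bouchet87,Bouchet94}.

Theorem~\ref{thm:main} also settles the deletion problem for permutation graphs. Bo\.zyk et al.~\cite{BDKNO} treated deletion to bipartite permutation graphs, and the general problem is recorded as open in the recent preprint~\cite{CBVD}.

\begin{COR}\label{cor:perm}
\textsc{Permutation Vertex Deletion} can be solved in time $2^{2^{\cO(k^2)}}\cdot n^{\cO(1)}$.
\end{COR}

\section{Preliminaries}

Graphs are simple, except for the tour graphs defined below. We identify a component with its vertex set.

A \emph{diagram} $D$ on a set $U$ consists of $2\abs{U}$ points on a circle, called \emph{ends}, that are paired into \emph{chords} labelled by $U$. It is a diagram of the graph on $U$ in which two chords are adjacent when they cross. Only the cyclic order of the ends matters. Circle graphs can be recognized, and a diagram found, in polynomial time~\cite{Bouchet87,GSH}.

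For $A\subseteq U$, let $D|A$ be the diagram formed by the chords of $A$. The ends of $A$ cut the circle into open arcs, the \emph{gaps} of $A$. An \emph{interval} is a set of consecutive ends. For points $p_1,p_2$ of the circle that are not ends, $\cross(p_1,p_2)$ is the set of chords separating $p_1$ from $p_2$.

The \emph{tour graph} of $D$ has vertex set $U$ and one edge for each pair of consecutive ends. It is a connected $4$-regular multigraph. Let $d_D(A)$ be the number of its edges between $A$ and $U\setminus A$. The function $d_D$ is symmetric and submodular. If $\emptyset\ne A\ne U$, then $d_D(A)$ is twice the number of maximal intervals formed by the ends of $A$.

\begin{LEM}\label{lem:basic}
Let $D$ be a diagram of a connected graph $H$.
\begin{enumerate}
\item If $\emptyset\neq A\subsetneq V(H)$, then $d_D(A)\ge 4$.
\item If $H[C]$ is connected and $v\notin C$ has no neighbor in $C$, then both ends of $v$ lie in one gap of $C$.
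\item If $C$ is a component of $H-S$, then every gap of $C$ that contains an end contains an end of $S$.
\end{enumerate}
\end{LEM}
\begin{proof}
If the ends of $A$ form one interval, then no edge of $H$ leaves $A$. This proves (1). If (2) fails, then $C$ has chords on both sides of $v$ and none crossing $v$, so $H[C]$ is disconnected. If a gap violates (3), then by (2) every chord with an end in it has both ends in it, contrary to (1).
\end{proof}

Write a diagram as a cyclic word $\alpha\gamma\beta\delta$, and suppose that every chord with an end in $\alpha$ or $\beta$ has both ends there. A \emph{mutation} replaces $(\alpha,\beta)$ by $(\beta,\alpha)$, $(\bar\alpha,\bar\beta)$ or $(\bar\beta,\bar\alpha)$, where the bar denotes reversal. Up to rotation and reflection, mutating $(\gamma,\delta)$ gives the same three diagrams. The next theorem builds on the uniqueness of diagrams of prime circle graphs~\cite{Bouchet87,GSH}.

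\begin{THM}[Chmutov and Lando~\cite{CL}]\label{thm:mutation}
Any two diagrams of the same graph are related by a sequence of mutations.
\end{THM}

We need this for labelled diagrams, which follows from the unlabelled statement. In both diagrams, attach $i+1$ pendant chords to the $i$-th chord. Every automorphism of the enlarged graph fixes the original vertices. Now take a sequence of mutations between the enlarged diagrams, and erase the pendant chords.

We also use the enumeration of important cuts, in the following form.

\begin{THM}[Marx~\cite{Marx06}; Chen, Liu and Lu~\cite{CLL}; see {\cite[Chapter 8]{Book}}]\label{thm:important}
Let $F$ be a multigraph, $T\subseteq V(F)$, $v\in V(F)\setminus T$, and let $s$ be an integer. In time $4^s\cdot\abs{F}^{\cO(1)}$ one can list at most $4^s$ sets that contain $v$, avoid $T$ and have at most $s$ leaving edges, such that every connected set with these three properties is contained in a listed set.
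\end{THM}

We work with instances $(G,k)$, $k\geq 1$, in which some vertices are declared \emph{deletable}. Let $\mu(A)$ be the number of deletable vertices in $A$. A \emph{solution} is a set $X$ of at most $k$ deletable vertices such that $G-X$ is a circle graph. We fix the numbers
\begin{gather*}
\kappa=k+1,\qquad s=8\kappa+20,\qquad t=s^2+\kappa+1,\qquad c=100(2t+2^{t+1})^4,\\
r=2tc^2,\qquad q=k(t+1)^r2^{8r^2},\qquad Q=sq.
\end{gather*}
Note that $q=2^{2^{\cO(k^2)}}$.

\section{Placement of a vertex}\label{sec:placement}

Let $U\subseteq V(G)$ and let $D$ be a diagram of $G[U]$. We call $(U,D)$ \emph{unbreakable} if
\begin{itemize}
\item $G[U]$ is connected and $\mu(U)>sQ$, and
\item every $A\subseteq U$ with $d_D(A)\le s$ satisfies $\mu(A)\le Q$ or $\mu(U\setminus A)\le Q$.
\end{itemize}
Throughout this section, $(U,D)$ is unbreakable.

A \emph{placement} of a vertex $w\notin U$ is a triple $(p_1,p_2,B)$, where $p_1,p_2$ are distinct points of the circle that are not ends, $B\subseteq U$, and
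\begin{enumerate}[(P1)]
\item the ends of $B$ form at most $2\kappa+4$ intervals, and $\mu(B)\le 3Q$,
\item each $p_i$ is next to an end of $B$, with no other end in between, and
\item a vertex of $U\setminus B$ is adjacent to $w$ if and only if it is in $\cross(p_1,p_2)$.
\end{enumerate}
Thus $w$ behaves like the chord $p_1p_2$ except on the small set $B$. We prove the following proposition after two lemmas.

\begin{PROP}\label{prop:placement}
Given $w\notin U$ and $S\subseteq U$ such that $\abs{S}\le\kappa$ and $G[(U\setminus S)\cup\{w\}]$ is a circle graph, we can find a placement of $w$ in polynomial time.
\end{PROP}

\begin{LEM}\label{lem:maincomp}
Let $S\subseteq U$ with $\abs{S}\le\kappa$. Then $G[U]-S$ has a component $C$ such that $\mu(U\setminus C)\le Q$ and the ends of $U\setminus C$ lie in at most $2\kappa$ gaps of $C$.
\end{LEM}
\begin{proof}
By Lemma~\ref{lem:basic}(3), every component has the second property.

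Cut the circle at some point, and regard $D|(U\setminus S)$ as a linear word. Call a subword of consecutive ends \emph{closed} if it contains both ends or no end of each chord. The whole word is closed and has more than $Q$ deletable chords. Take a shortest closed subword whose set $A$ of chords has $\mu(A)>Q$. In $D$, the ends of $A$ form at most $2\kappa+1$ intervals. Hence $\mu(U\setminus A)\le Q$, and $\mu(A)>(s-1)Q$.

Let $C\subseteq A$ be the component of $G[U]-S$ owning the first end of this subword. By Lemma~\ref{lem:basic}(2), the part between any two successive ends of $C$ is closed. The last end of the subword also belongs to $C$, since otherwise it splits into two shorter closed subwords and $\mu(A)\le 2Q$. So $A$ consists of $C$ and the chords of at most $2\kappa$ shorter closed subwords. Therefore $\mu(C)>(s-1-2\kappa)Q>Q$. As $d_D(C)\le4\kappa$, we get $\mu(U\setminus C)\le Q$.
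\end{proof}

We call $C$ the \emph{main component} of $G[U]-S$. Its diagrams differ only locally.

\begin{LEM}\label{lem:pieces}
The main component $C$ has a partition into sets $P$ with $\mu(P)\le Q$, called \emph{pieces}, with the following properties.
\begin{enumerate}
\item In every diagram of $G[C]$, the ends of each piece form exactly two maximal intervals, called its \emph{slots}.
\item The cyclic sequence of slots, each labelled by its piece, is the same in all diagrams of $G[C]$ up to rotation and reflection.
\end{enumerate}
\end{LEM}
\begin{proof}
Call $A\subseteq C$ a \emph{share} if $d_{D|C}(A)\le4$, and \emph{light} if $\mu(A)\le Q$. A share has $d_D(A)\le 4+4\kappa\le s$, so $A$ or $C\setminus A$ is light. Note that $\mu(C)>3Q$.

Every single chord is a light share. If two light shares intersect, then their union is a share by submodularity and Lemma~\ref{lem:basic}(1). Its complement is not light, so the union is light. Hence the maximal light shares partition $C$, and we take them as the pieces. There are at least four of them. By maximality,
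\begin{equation}\label{eq:noshare}
\text{\parbox{0.8\textwidth}{a union of pieces that includes at least two pieces and omits at least two pieces is not a share.}}
\end{equation}

In $D|C$ each piece has two slots. Let $D'$ be a diagram of $G[C]$ with the same cyclic sequence of slots. By Theorem~\ref{thm:mutation}, it suffices to prove that a mutation of $D'$ keeps this sequence. Let $A$ be the set of chords that are moved, so that $d_{D'}(A)\le4$.

Suppose that each of $A$ and $C\setminus A$ meets at least two pieces. If a piece $P$ meets both, then submodularity and Lemma~\ref{lem:basic}(1) give $d_{D'}(A\cup P)\le4$ and $d_{D'}(A\setminus P)\le4$. So we can move the divided pieces, one at a time, to whichever side we like. As there are at least four pieces, we can finish with a union $A'$ of pieces that has at least two pieces on each side. Then $d_{D|C}(A')=d_{D'}(A')\le4$, contradicting~\eqref{eq:noshare}.

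By symmetry we may therefore assume that $A$ is contained in a piece $P$. If $A=\emptyset$, nothing changes. Otherwise both mutated words are non-empty by Lemma~\ref{lem:basic}(1), and they consist of ends of $P$. So the sequence of slots is unchanged.
\end{proof}

Given two diagrams of graphs containing $G[C]$ as an induced subgraph, we use Lemma~\ref{lem:pieces} to identify their slots, reflecting one diagram if necessary. A \emph{joint} is a gap of $C$ between two consecutive slots. The \emph{zone} of a slot is the arc spanned by the slot, together with the two joints next to it.

A chord of $C\setminus P$ crosses a chord of a piece $P$ exactly when the former separates the slots of $P$ and the latter has an end in each slot. Since $G[C]$ is connected, such a pair exists. Thus the chords of $P$ with an end in each slot are those with a neighbor in $C\setminus P$. They form a non-empty set that does not depend on the diagram. This gives the following observation.
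\begin{enumerate}
\item[$(*)$] If a chord has no end in the arcs spanned by the slots of $P$, then the chords of $P$ that it crosses are determined by whether it separates these two slots, in the same way in every diagram.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:placement}]
Let $C$ be the main component of $G[U]-S$ and let $K=U\setminus C$. Let $D'$ be a diagram of any induced subgraph of $G$ containing $C\cup\{w\}$. For $i=1,2$, choose a slot whose zone in $D'$ contains the $i$-th end of $w$. Let $P_i$ be its piece, and let $p_i$ be a point of $D$ next to an end in this slot.

Put $B=K\cup P_1\cup P_2$. Its ends fill at most $2\kappa$ gaps of $C$ and the arcs spanned by at most four slots, so (P1) holds. Condition (P2) is clear, and (P3) follows from $(*)$. We call $(p_1,p_2,B)$ a placement \emph{induced by} $D'$.

The set $K$ is known, and each $P_i$ is given by two intervals of $D|C$. So we can find a placement by testing polynomially many triples.
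\end{proof}

Next we compare two placements of the same vertex.

\begin{LEM}\label{lem:two}
Let $(p_1,p_2,B)$ and $(p_1^*,p_2^*,B^*)$ be placements of $w$ whose four points are distinct. There are two disjoint arcs $J_1,J_2$, having these four points as their extremities, with the following properties.
\begin{enumerate}
\item The set $\Delta$ consisting of $B\cup B^*$ and all chords with an end in $J_1\cup J_2$ satisfies $d_D(\Delta)\le s$ and $\mu(\Delta)\le7Q$.
\item A chord with no end in $J_1\cup J_2$ lies in both or in neither of $\cross(p_1,p_2)$ and $\cross(p_1^*,p_2^*)$.
\end{enumerate}
\end{LEM}
\begin{proof}
The four points cut the circle into four arcs, which we color alternately with two colors. A chord lies in exactly one of $\cross(p_1,p_2)$ and $\cross(p_1^*,p_2^*)$ if and only if its ends have different colors. So (2) holds for the two arcs of either color. By (P3), all chords with ends of different colors are in $B\cup B^*$.

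Define $\Delta_1$ and $\Delta_2$ as in (1), one for each color. The ends of $\Delta_i$ are those of $B\cup B^*$ and those of color $i$. They form at most $4\kappa+10$ intervals, so $d_D(\Delta_i)\le s$. If $\mu(\Delta_1)>Q$, then $\mu(U\setminus\Delta_1)\le Q$. In that case $\Delta_2=(U\setminus\Delta_1)\cup B\cup B^*$ has $\mu(\Delta_2)\le7Q$.
\end{proof}

\section{Finding a large set with few candidates}\label{sec:finding}

An instance is \emph{prepared} if it comes with a set $M$ of at most $\kappa$ vertices such that $G-M$ is a circle graph, and, for each $x\in M$, with either
\begin{itemize}
\item a guarantee that every solution contains $x$, or
\item a set $S_x\subseteq V(G)\setminus M$ with $\abs{S_x}\le\kappa$ such that $G-(M\setminus\{x\})-S_x$ is a circle graph.
\end{itemize}
The vertices of $M$ and $S_x$ need not be deletable. For $U\subseteq V(G)$, the \emph{types} of $U$ are the sets $N_G(w)\cap U$ with $w\notin U$. This section is devoted to the following theorem.

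\begin{THM}\label{thm:candidates}
Given a prepared instance with $\mu(V(G)\setminus M)>q$, we can find in time $4^s\cdot n^{\cO(1)}$ sets $Z\subseteq U\subseteq V(G)\setminus M$ such that
\begin{enumerate}
\item $\mu(U)>q$, and $U$ has at most $t$ types,
\item $\mu(Z)\le ts^24^sq$, and
\item $X\cap U\subseteq Z$ for every inclusion-wise minimal solution $X$.
\end{enumerate}
\end{THM}

\subsection{An unbreakable set}

\begin{LEM}\label{lem:recursion}
In time $4^s\cdot n^{\cO(1)}$ we can find $U\subseteq V(G)\setminus M$ satisfying Theorem~\ref{thm:candidates}(1). If $\mu(U)>sQ$, then we also find
\begin{itemize}
\item a diagram $D$ such that $(U,D)$ is unbreakable, and
\item for each $v\in U$, a set $Z_v\subseteq U$ with $\mu(Z_v)\le(s+1)4^sq$ that includes every set $A\ni v$ which is connected in the tour graph of $D$ and satisfies $d_D(A)\le s$ and $\mu(A)\le7Q$.
\end{itemize}
\end{LEM}
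\begin{proof}
If every component of $G-M$ has at most $q$ deletable vertices, return a union $U$ of components with $q<\mu(U)\le2q$. It has at most $\kappa+1$ types. Otherwise, let $D_0$ be a diagram of a component $H$ with $\mu(H)>q$.

Starting from $U=H$, we maintain a set $U\subseteq H$ with $\mu(U)>q$ and $d_{D_0}(U)\le2s$. The ends of $H\setminus U$ then form at most $s$ intervals, so these chords give at most $s^2$ types. With $M$ and the empty type, there are at most $t$ types. We repeat the first applicable step below.

\smallskip
\emph{Step 1.} If $\mu(U)\le sQ$, return $U$.

\emph{Step 2.} Suppose that $G[U]$ is disconnected. If it has a component $C$ with $\mu(C)>q$, replace $U$ by $C$. Lemma~\ref{lem:basic}(3), with $S=H\setminus U$, gives $d_{D_0}(C)\le d_{D_0}(U)$. Otherwise, return a union of components with more than $q$ and at most $2q$ deletable vertices. The omitted components give only the empty type, which was already counted.

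\emph{Step 3.} Let $D=D_0|U$ and let $F$ be its tour graph. Root a spanning tree of $F$ at a leaf, and repeatedly cut off a lowest subtree with more than $q$ deletable vertices. Each such subtree has at most $3q+1$ of them. As $\mu(U)>s^2q$, we obtain disjoint connected sets $T_0,\ldots,T_s$ with $\mu(T_i)>q$.

Apply Theorem~\ref{thm:important} to every $T_i$ and every $v\notin T_i$. If a listed set $R$ has $\mu(R)>q$, then also $\mu(U\setminus R)>q$, and
\[d_{D_0}(R)+d_{D_0}(U\setminus R)\le d_{D_0}(U)+2d_D(R)\le4s.\]
We replace $U$ by whichever of $R$ and $U\setminus R$ has the smaller value of $d_{D_0}$. If there is no such $R$, we return $(U,D)$, and let $Z_v$ be the union of all sets listed for $v$.

\smallskip
Every repetition shrinks $U$, so it remains to check the last outcome. Let $d_D(A)\le s$. Some $T_i$ spans no edge of this cut, and so lies on one side. The other side has at most $s$ components in $F$, each contained in a listed set. That side therefore has at most $sq=Q$ deletable vertices, and $(U,D)$ is unbreakable. If moreover $\mu(A)\le7Q$, then $\mu(U\setminus A)>Q$, so $T_i$ is disjoint from $A$. Hence $A\subseteq Z_v$ whenever $A$ is connected and contains $v$.
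\end{proof}

\subsection{Vertices far from all placements}

We now show that a deleted vertex far from all placements can be put back.

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
Apply Lemma~\ref{lem:recursion}. If $\mu(U)\le sQ$, take $Z=U$. Otherwise $(U,D)$ is unbreakable. Let $F$ be the tour graph of $D$.

Proposition~\ref{prop:placement} applies to every $w\notin U\cup M$ with $S=\emptyset$, and to every $w\in M$ for which $S_w$ is given, with $S=S_w\cap U$. Vertices of the same type have the same placements. For each type of such a vertex we compute one \emph{reference placement} $(p_1^*,p_2^*,B^*)$, and we choose one vertex from each of the at most $2\kappa+4$ components of $F[B^*]$. Let $Z$ be the union of the sets $Z_v$ over all chosen vertices $v$. Then (2) holds.

Let $X$ be a minimal solution and suppose that $y\in(X\cap U)\setminus Z$. Let $C$ be the main component of $G[U]-(X\cap U)$, let $K=U\setminus C$, and let $Y$ be the component of $F[K]$ containing $y$. We show that $G-(X\setminus Y)$ is a circle graph, which contradicts minimality.

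Let $G'$ be the component of $G-(X\cup Y)$ containing $C$, and let $D'$ be a diagram of $G'$. Every vertex outside $U\cup X$ has a reference placement, because the instance is prepared.

\begin{CLAIM}
Let $w\notin U\cup X$.
\begin{enumerate}[(a)]
\item If $w$ has no neighbor in $C$, then it has no neighbor in $Y$.
\item Suppose that $w$ has a neighbor in $C$, and let $(p_1,p_2,K\cup P_1\cup P_2)$ be a placement induced by $D'$. Then, in $D$, no end of $Y$ lies in the zone of a slot of $P_1$ or $P_2$. Moreover, $N_G(w)\cap Y=\cross(p_1,p_2)\cap Y$.
\end{enumerate}
\end{CLAIM}

In case (a), take points $p_1,p_2$ next to an end of $y$ and on the same side of it. Then $(p_1,p_2,K)$ is a placement of $w$ with $\cross(p_1,p_2)=\emptyset$. In both cases, move the points slightly to make them distinct from $p_1^*,p_2^*$, and apply Lemma~\ref{lem:two} to this placement and the reference placement.

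Let $\Delta^*$ be the union of the components of $F[\Delta]$ that meet $B^*$. Each of them contains a chosen vertex, has at most $s$ leaving edges, and has at most $7Q$ deletable vertices. So $\Delta^*\subseteq Z$. The set $Y\subseteq\Delta$ is connected in $F$ and contains $y\notin Z$, so $Y\cap\Delta^*=\emptyset$.

The ends in $J_i$, together with the ends that (P2) provides for its two extremities, form an interval. Their chords thus lie in one component $L_i$ of $F[\Delta]$. If $p_1^*$ or $p_2^*$ is an extremity of $J_i$, then $L_i\subseteq\Delta^*$. In case (b), the two zones of $P_j$ contain only ends of $P_j\cup K$, and some chord joins them. So all chords with an end in these zones lie in the component $L_i$ for which $p_j$ is an extremity of $J_i$.

Suppose first that $L_1\cup L_2\subseteq\Delta^*$. Then $Y$ avoids $B^*$ and has no end in $J_1\cup J_2$, nor, in case (b), in the zones of $P_1$ and $P_2$. By (P3) and Lemma~\ref{lem:two}(2),
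\[N_G(w)\cap Y=\cross(p_1^*,p_2^*)\cap Y=\cross(p_1,p_2)\cap Y.\]
This proves both (a) and (b).

Otherwise we may assume that $L_1\cap\Delta^*=\emptyset$. Then $J_1$ has extremities $p_1,p_2$, and $J_2$ has extremities $p_1^*,p_2^*$. Every neighbor of $w$ in $U$ is in $B^*$ or has an end in $J_2$, so it is in $\Delta^*$. This proves (a). In case (b), a neighbor of $w$ in $C$ is also in $P_1\cup P_2$ or has an end in $J_1$. It is then in $L_1$, a contradiction. The claim is proved.

\smallskip
A vertex $v\in K\setminus(X\cup Y)$ has no neighbor in $C$, so in $D$ both its ends lie in one gap of $C$. Any chord crossing $v$ has an end in this gap, and hence is in the same component of $F[K]$ as $v$. So $v$ has no neighbor in $Y$. Together with (a), this shows that
\begin{equation}\label{eq:anti}
\text{\parbox{0.8\textwidth}{a vertex outside $X\cup Y\cup C$ with no neighbor in $C$ has no neighbor in $Y$.}}
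\end{equation}
In particular, the other components of $G-(X\cup Y)$ have no edges to $Y$. It is therefore enough to construct a diagram of $G[V(G')\cup Y]$.

Let $O=V(G')\setminus C$. The vertices of $O$ with a neighbor in $C$ lie outside $U$. Fix an induced placement for each of them, and let $\Omega$ be the union of the zones of both slots of all pieces $P_1,P_2$ occurring in these placements. Being made of slots and joints, $\Omega$ is defined in both $D$ and $D'$. By (b), no end of $Y$ lies in $\Omega$ in $D$.

In $D'$, all ends of $O$ lie in $\Omega$. This is clear for chords with a neighbor in $C$. Consider a component of the graph induced by the remaining chords of $O$. By Lemma~\ref{lem:basic}(2), it lies in one gap of $C$. As $G'$ is connected, it is crossed by a chord of $O$ that has a neighbor in $C$. This chord has an end in the gap, so the gap lies in $\Omega$.

Form a diagram by copying $D'$ inside $\Omega$ and $D|(C\cup Y)$ outside $\Omega$. Both slots of each piece come from the same diagram, so every chord gets two ends. We check all pairs of chords.
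\begin{itemize}
\item Two chords that are both copied from $D'$, or both from $D$, keep the cyclic order of their ends.
\item If they are copied from different diagrams and one of them is in $C$, they cross exactly when they are adjacent, by $(*)$.
\item Let $w\in O$ and $y'\in Y$. If $w$ has no neighbor in $C$, then its ends lie in one gap inside $\Omega$, so it does not cross $y'$. This agrees with~\eqref{eq:anti}. Otherwise, its ends lie in the same zones as $p_1$ and $p_2$, and these zones contain no end of $Y$. So $w$ crosses $y'$ if and only if $y'\in\cross(p_1,p_2)$. This agrees with (b).
\end{itemize}
Thus we have a diagram of $G[V(G')\cup Y]$, as required.
\end{proof}

\section{Reducing the instance with a set of few types}\label{sec:reducing}

The set $Z$ of Theorem~\ref{thm:candidates} may still contain all deletable vertices of $U$. We now show that $q$ of them suffice. For this we describe the influence of $G-U$ on $U$ by a bounded amount of data, using Naji's equations.

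\begin{THM}[Naji~\cite{Naji}; see also~\cite{GL}]\label{thm:naji}
A graph is a circle graph if and only if there are values $\beta(u,v)\in\mathrm{GF}(2)$, for all ordered pairs of distinct vertices, such that for all distinct $u,v,x$,
\begin{itemize}
\item $\beta(u,v)+\beta(v,u)=1$ if $uv$ is an edge,
\item $\beta(x,u)+\beta(x,v)=0$ if $uv$ is an edge and $xu,xv$ are not, and
\item $\beta(u,v)+\beta(v,u)+\beta(x,u)+\beta(x,v)=1$ if $xu,xv$ are edges and $uv$ is not.
\end{itemize}
Given a diagram, such values are obtained by orienting the chords arbitrarily and letting $\beta(u,v)=0$ exactly when the head of $v$ lies to the right of $u$.
\end{THM}

\begin{LEM}\label{lem:alternation}
Let $(U,W)$ be a partition of the vertex set of a circle graph such that the vertices of $W$ have at most $t$ distinct neighborhoods in $U$. Then the graph has a diagram in which the ends of $W$ form at most $c$ intervals.
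\end{LEM}
\begin{proof}
We regard $U$ and $W$ as two colors, and call a maximal monochromatic interval a \emph{segment}. Monochromatic components can be added at the end at the cost of two segments, so assume that every component has both colors.

Group the vertices of each color by their neighborhood in the other color, and let $R$ contain one vertex of each group. Then $\abs{R}\le t+2^t$. Take a diagram with the fewest segments. The ends of $R$ cut the circle into $a=2\abs{R}$ open arcs. A chord outside $R$ is \emph{short} if its ends lie in the same arc, and \emph{long} otherwise. The arcs containing the ends of a chord determine its neighbors in $R$, and hence all its neighbors of the other color. In particular, a short chord has no neighbor of the other color.

\smallskip
\emph{Each short chord lies within one segment, and each segment contains an end of a chord that is not short.} Consider a component $\Phi$ of the graph induced by the short chords. It is monochromatic and lies in one arc. As it is not a component of the whole graph, some long chord of its color has an end between two of its ends. Now suppose that an end of the other color lies between the ends of a short chord $v$. Every chord with such an end does not cross $v$, so it is short, and its whole component $\Phi$ lies between the ends of $v$. But then a long chord of that color has an end there, a contradiction. Both assertions follow.

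\smallskip
Mark every segment containing an end of $R$. For each color and each ordered pair $(I,J)$ of distinct arcs, also mark the segments containing the first and the last end in $I$ of the chords of this color joining $I$ and $J$. At most $5a^2$ segments are marked.

\smallskip
\emph{All long chords with an end in two given consecutive unmarked segments join the same two arcs.} Let $A$ precede $B$ in an arc $I$. Let $u$ join $A$ to an arc $J$, and let $w$ join $B$ to an arc $J'$. Since $A$ is unmarked, some chord $u'$ of the color of $u$ joins $I$ and $J$ and has its end in $I$ after $B$. If $J\neq J'$, then $w$ crosses exactly one of $u$ and $u'$, which is impossible.

\smallskip
Suppose that there are $\ell\ge15a^2+6$ consecutive unmarked segments $A_1,\ldots,A_\ell$. They lie in one arc $I$, and their long chords all go to one arc $J$. Let $A_i'\neq\emptyset$ be the set of ends in $J$ of the long chords of $A_i$. Among the chords joining $I$ and $J$, either all pairs of different colors cross, or none do. So we can direct $J$ in such a way that
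\begin{equation}\label{eq:order}
\text{\parbox{0.8\textwidth}{two such chords of different colors have their ends in the same order in $I$ and in $J$.}}
\end{equation}
Then $A_1',\ldots,A_\ell'$ occur in this order.

Let $H_i$ be the smallest subarc of $J$ containing $A_i'\cup A_{i+1}'$. A segment meets at most three of these subarcs, since otherwise it would contain both colors. Hence there is an $i$ with $3\le i\le\ell-3$ such that all segments meeting $H_i$ are unmarked. Their long chords all go to $I$, and these segments lie after $A_{i-1}'$ and before $A_{i+2}'$.

Let $z$ be one of these long chords. If it has the color of $A_i$, then by~\eqref{eq:order} its end in $I$ lies between $A_{i-1}$ and $A_{i+3}$. Its end in $J$ is not in $A_{i+2}'$, so its end in $I$ is in $A_i$. Symmetrically, if $z$ has the other color, its end in $I$ is in $A_{i+1}$. Since every unmarked segment contains an end of a long chord, exactly two segments meet $H_i$, say $B_i\supseteq A_i'$ and $B_{i+1}\supseteq A_{i+1}'$. For $j\in\{i,i+1\}$, every chord with an end in $A_j\cup B_j$ has both ends there.

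Exchange $A_i$ with $A_{i+1}$, and $B_i$ with $B_{i+1}$. This preserves all crossings and decreases the number of segments, a contradiction. So there are at most $5a^2(15a^2+6)$ segments, and $5a^2(15a^2+6)+2\le100a^4\le c$.
\end{proof}

Let $U\subseteq V(G)$ have at most $t$ types. A \emph{signature} consists of
\begin{itemize}
\item a set $\mathcal R\subseteq\{1,\ldots,r\}$ of \emph{roles}, with a type $N_\rho$ of $U$ for each $\rho\in\mathcal R$, and
\item a set $\mathcal P\subseteq\mathcal R^2\times\{0,1\}^3$.
\end{itemize}
There are at most $(t+1)^r2^{8r^2}=q/k$ signatures.

For a signature and a set $U'\subseteq U$, we define a linear system with unknowns $\beta(u,u')$, $\beta(u,\rho)$ and $\beta(\rho,u)$, where $u,u'\in U'$ and $\rho\in\mathcal R$. It consists of the equations of Theorem~\ref{thm:naji} for the following graphs.
\begin{enumerate}
\item The graph $G[U']$, and for each role $\rho$, this graph with an extra vertex $\rho$ adjacent to $N_\rho\cap U'$.
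\item For each $u\in U'$ and $(\rho,\rho',e,b,b')\in\mathcal P$, the graph on three vertices $u,w,w'$ in which $uw$ is an edge if $u\in N_\rho$, $uw'$ is an edge if $u\in N_{\rho'}$, and $ww'$ is an edge if $e=1$. Here we substitute $\beta(w,w')=b$ and $\beta(w',w)=b'$, and we replace $w,w'$ by $\rho,\rho'$ in the other unknowns.
\end{enumerate}
We say that $U'$ \emph{fits} the signature if this system is solvable. Gaussian elimination decides this.

\begin{RULE}[Signature rule]\label{rule:signature}
Let $U$ and $Z$ be given by Theorem~\ref{thm:candidates}. For each signature, consider all sets $X'\subseteq Z$ of at most $k$ deletable vertices such that $U\setminus X'$ fits it. If there is such a set, select a smallest one. Declare all vertices of $U$ outside the selected sets undeletable.
\end{RULE}

\begin{THM}\label{thm:safe}
Reduction Rule~\ref{rule:signature} decreases the number of deletable vertices. The new instance has a solution if and only if the old one does.
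\end{THM}
\begin{proof}
The selected sets have at most $q<\mu(U)$ vertices in total. Every solution of the new instance is a solution of the old one.

Conversely, let $X$ be a minimal solution of the old instance, so that $X\cap U\subseteq Z$. Put $W=V(G)\setminus(U\cup X)$. By Lemma~\ref{lem:alternation}, $G-X$ has a diagram in which the ends of $W$ form at most $c$ intervals. Orient its chords, and define $\beta$ as in Theorem~\ref{thm:naji}.

Let the role of $w\in W$ record its type $N_G(w)\cap U$, the intervals containing its tail and its head, and, if these coincide, which end comes first. There are at most $2tc^2=r$ roles. For $u\in U\setminus X$, the values $\beta(u,w)$ and $\beta(w,u)$ depend on $w$ only through its role. For each ordered pair of distinct $w,w'\in W$, put into $\mathcal P$ the tuple formed by their roles, their adjacency, $\beta(w,w')$ and $\beta(w',w)$. This defines a signature, and $U\setminus X$ fits it.

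So the rule selects a set $X'$ with $\abs{X'}\le\abs{X\cap U}$ such that $U\setminus X'$ fits the same signature. Take a solution of its system. Give each $w\in W$ the values of its role, and keep $\beta$ on the pairs inside $W$. Every equation of Theorem~\ref{thm:naji} for $G[(U\setminus X')\cup W]$ involves at most three vertices. It either lies inside $W$ or is one of the equations in (1) and (2). Hence all of them hold, and $(X\setminus U)\cup X'$ is a solution of the new instance.
\end{proof}

\section{A fixed parameter tractable algorithm}

We first solve prepared instances, and then show how to produce them.

\begin{LEM}\label{lem:prepared}
Given a prepared instance, we can find a solution or correctly report that none exists in time $q^{\cO(k)}\cdot n^{\cO(1)}$.
\end{LEM}
\begin{proof}
While $\mu(V(G)\setminus M)>q$, apply Theorem~\ref{thm:candidates} and Reduction Rule~\ref{rule:signature}. The graph does not change and no new solution appears, so the instance stays prepared. By Theorem~\ref{thm:safe} there are at most $n$ rounds. Each round solves at most $q(ts^24^sq+1)^k$ linear systems, of size polynomial in $n$ and $r$. At the end at most $q+\kappa$ vertices are deletable, and we test all sets of at most $k$ of them.
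\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $1\le k<n$. Let $V(G)=\{v_1,\ldots,v_n\}$. For $x\in V(G)$ and $0\le j\le n$, let
\[G_{x,j}=G[\{v_1,\ldots,v_j\}\cup\{x\}].\]
We compute a set $X(x,j)\subseteq V(G_{x,j})\setminus\{x\}$ of size at most $k$ such that $G_{x,j}-X(x,j)$ is a circle graph, or set $X(x,j)=\bot$ if there is none. The input is a \textsc{Yes}-instance exactly when $X(x,n)\neq\bot$ for some $x$.

We start with $X(x,0)=\emptyset$ for all $x$, and proceed by increasing $j$. If $x=v_j$ or $X(x,j-1)=\bot$, let $X(x,j)=X(x,j-1)$. Otherwise, consider $G_{x,j}$ with all vertices except $x$ deletable, and put $M=X(x,j-1)\cup\{v_j\}$. Then $\abs{M}\le\kappa$ and $G_{x,j}-M$ is a circle graph.

Let $z\in M$. The graph $G_{z,j-1}$ is an induced subgraph of $G_{x,j}$. So if $X(z,j-1)=\bot$, then every solution contains $z$. Otherwise, put
\[S_z=(X(z,j-1)\cup\{x\})\setminus M.\]
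Then $\abs{S_z}\le\kappa$, and $G_{x,j}-(M\setminus\{z\})-S_z$ is an induced subgraph of the circle graph $G_{z,j-1}-X(z,j-1)$.

Thus the instance is prepared, and Lemma~\ref{lem:prepared} computes $X(x,j)$. We use that lemma at most $n^2$ times, and $q^{\cO(k)}=2^{2^{\cO(k^2)}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
A graph is a permutation graph exactly when it has a diagram to which one can add a chord crossing all the others. Given $(G,k)$, let $G^+$ arise from $G$ by adding a clique of $k+1$ vertices, each adjacent to all of $V(G)$. If $G-X$ is a permutation graph, then $G^+-X$ is a circle graph, since the extra chord can be replaced by $k+1$ nearby chords that cross pairwise. Conversely, if $G^+-X$ is a circle graph and $\abs{X}\le k$, then some new vertex remains, so $G-(X\cap V(G))$ is a permutation graph. Now apply Theorem~\ref{thm:main} to $(G^+,k)$.
\end{proof}

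\begin{thebibliography}{99}
\bibitem{AMSZ} A. Agrawal, P. Misra, S. Saurabh, and M. Zehavi. Polynomial kernel for interval vertex deletion. \emph{ACM Trans. Algorithms} 19, 2023.
\bibitem{Bouchet87} A. Bouchet. Reducing prime graphs and recognizing circle graphs. \emph{Combinatorica} 7:243--254, 1987.
\bibitem{Bouchet94} A. Bouchet. Circle graph obstructions. \emph{J. Combin. Theory Ser. B} 60:107--144, 1994.
\bibitem{BDKNO} \L. Bo\.zyk, J. Derbisz, T. Krawczyk, J. Novotn\'a, and K. Okrasa. Vertex deletion into bipartite permutation graphs. \emph{Algorithmica} 84, 2022.
\bibitem{CM} Y. Cao and D. Marx. Interval deletion is fixed-parameter tractable. \emph{ACM Trans. Algorithms} 11, 2015.
\bibitem{CLL} J. Chen, Y. Liu, and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55:1--13, 2009.
\bibitem{CCHPP} R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk, and M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.} 45, 2016.
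\bibitem{CL} S. V. Chmutov and S. K. Lando. Mutant knots and intersection graphs. \emph{Algebr. Geom. Topol.} 7:1579--1598, 2007.
\bibitem{CBVD} Chordal Bipartite Vertex Deletion is fixed parameter tractable. Preprint, arXiv:2612.36408, 2026.
\bibitem{Book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{EGK} E. Eiben, R. Ganian, and O. Kwon. A single-exponential fixed-parameter algorithm for distance-hereditary vertex deletion. \emph{J. Comput. System Sci.} 97, 2018.
\bibitem{GSH} C. P. Gabor, K. J. Supowit, and W.-L. Hsu. Recognizing circle graphs in polynomial time. \emph{J. ACM} 36:435--473, 1989.
\bibitem{GKMW} J. Geelen, O. Kwon, R. McCarty, and P. Wollan. The grid theorem for vertex-minors. \emph{J. Combin. Theory Ser. B} 158, 2023.
\bibitem{GL} J. Geelen and E. Lee. Naji's characterization of circle graphs. \emph{J. Graph Theory} 93, 2020.
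\bibitem{HHJKV} P. Heggernes, P. van 't Hof, B. M. P. Jansen, S. Kratsch, and Y. Villanger. Parameterized complexity of vertex deletion into perfect graph classes. \emph{Theoret. Comput. Sci.} 511, 2013.
\bibitem{KT} K. Kawarabayashi and M. Thorup. The minimum $k$-way cut of bounded size is fixed-parameter tractable. In \emph{Proc. FOCS}, 2011.
\bibitem{KK} E. J. Kim and O. Kwon. A polynomial kernel for block graph deletion. \emph{Algorithmica} 79, 2017. Extended abstract in \emph{Proc. IPEC}, 2015.
\bibitem{KK21} E. J. Kim and O. Kwon. A polynomial kernel for distance-hereditary vertex deletion. \emph{Algorithmica} 83:2096--2141, 2021.
\bibitem{LY} J. M. Lewis and M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{J. Comput. System Sci.} 20:219--230, 1980.
\bibitem{LRSZ} D. Lokshtanov, M. S. Ramanujan, S. Saurabh, and M. Zehavi. Reducing CMSO model checking to highly connected graphs. In \emph{Proc. ICALP}, 2018.
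\bibitem{Marx06} D. Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351:394--406, 2006.
\bibitem{Marx10} D. Marx. Chordal deletion is fixed-parameter tractable. \emph{Algorithmica} 57:747--768, 2010.
\bibitem{MS} D. Marx and I. Schlotter. Obtaining a planar graph by vertex deletion. \emph{Algorithmica} 62:807--822, 2012.
\bibitem{Naji} W. Naji. Reconnaissance des graphes de cordes. \emph{Discrete Math.} 54:329--337, 1985.
\bibitem{RSV} B. Reed, K. Smith, and A. Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32:299--301, 2004.
\end{thebibliography}

\end{document}
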